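\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}[Th]{Proposition}
\newtheorem{lemme}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{hyp}[Th]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}
\def\D{\partial}\def\eps{\varepsilon}
\def\ccc{\mathcal C}\def\eee{\mathcal E}\def\ppp{\mathcal P}\def\rrr{\mathcal R}
\def\hh{\mathfrak h}
\def\e{\mathrm e}\def\dd{\,\mathrm d}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Ran}{Ran}

\title{The whole spectrum of the low temperature linear relaxation Boltzmann operator with a confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

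\begin{document}
\maketitle

\begin{abstract}
For a confining Morse potential, we determine the low temperature limit of the spectrum of the linear relaxation Boltzmann operator in the whole complex plane, with multiplicities. This gives the optimal constant in Robbe's theorem. For any confining $C^2$ potential, Morse or not, we find the exact region where the resolvent is $O(1/h)$, and we show that all eigenvalues of size $o(h)$ are equivalent to those of a weighted Witten Laplacian.
\end{abstract}

\section{Introduction}

Particles moving in a potential $V$, whose velocities are redrawn at unit rate from the Maxwellian $\mu_h(v)=(2\pi h)^{-d/2}\e^{-v^2/2h}$, obey the linear relaxation Boltzmann equation
$$\D_tf+v\cdot\D_xf-\nabla V\cdot\D_vf=\Big(\int_{\R^d}f\dd v\Big)\mu_h-f .$$
Here $h$ is the temperature. With $f=\e^{-(V+v^2/2)/2h}u$, the equation becomes $h\D_tu+P_hu=0$ in $L^2(\R^{2d})$, where
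$$P_h=hX_0+h(1-\Pi_h),\qquad X_0=v\cdot\D_x-\nabla V\cdot\D_v,$$
and $\Pi_h$ is the orthogonal projection on $\mu_h^{1/2}L^2(\R_x^d)$. The spectrum of $P_h$ lies in the strip $0\le\re z\le h$.

Exponential decay at fixed temperature is due to H\'erau \cite{He}, see also \cite{DMS}. For a smooth Morse potential with $n_0$ local minima, Robbe \cite{Ro} proved that, for some small $\delta>0$, the spectrum in $B(0,\delta h)$ consists of $n_0$ real and exponentially small eigenvalues. He also proved that the resolvent is $O(1/h)$ for $\delta_1h\le|z|\le\delta h$, whatever $\delta_1>0$. Normand \cite{No2} then obtained Eyring--Kramers equivalents for these eigenvalues under a generic assumption on $V$, after treating milder collision operators in \cite{No1}. These results need a Morse potential, and they concern a region $\re z\le\delta h$ with $\delta$ small and unspecified. Our aim is to describe the whole strip and to allow arbitrary critical points.

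\begin{hyp}\label{hypo}
The potential $V\in C^2(\R^d,\R)$ is bounded from below, and there is $C>0$ such that $|\nabla V|\ge1/C$ and $|\Hess V|\le C|\nabla V|^2$ for $|x|\ge C$.
\end{hyp}

This is assumed throughout, and it is weaker than the hypotheses of \cite{Ro,No2}. Following the gradient flow downhill shows that $V$ grows at least linearly. The set $\ccc$ of critical points is compact, and may be infinite.

Let $H$ be a real symmetric matrix with eigenvalues $\alpha_1\le\dots\le\alpha_d$. Let $n\in\N^d$ and $\sigma\ge0$, \emph{with $\sigma=0$ if $H$ is invertible}. We put
\begin{align*}
K_{H,n,\sigma}(t)&=\e^{-\sigma t^2}\prod_{\alpha_j>0}\big(\cos t\sqrt{\alpha_j}\big)^{n_j}\prod_{\alpha_j<0}\big(\cosh t\sqrt{-\alpha_j}\big)^{-n_j-1},\\
F_{H,n,\sigma}(z)&=\int_0^\infty\e^{(z-1)t}K_{H,n,\sigma}(t)\dd t,\qquad\re z<1 .
\end{align*}
Let $\Sigma$ be the set of all zeros of the functions $1-F_{\Hess V(c),n,\sigma}$, $c\in\ccc$. When $V$ is Morse, let $\mathrm{mult}(z)$ be the sum over $(c,n)$ of their orders of vanishing at $z$. Finally let
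$$\Gamma=1+\Spec X_0\subset1+i\R,\qquad\Lambda=\Sigma\cup\Gamma .$$
By convention, the norm of a resolvent is infinite on the spectrum.

\begin{Th}\label{main}
\begin{enumerate}[i)]
\item For every $\eps>0$ there are $C,h_0>0$ such that
$$\|(P_h-hz)^{-1}\|\le C/h\quad\text{for all }h\le h_0\text{ and all }z\in\C\text{ with }\dist(z,\Lambda)\ge\eps .$$
\item No smaller closed set can replace $\Lambda$: we have $h\Gamma\subset\Spec P_h$, and $h\|(P_h-hz)^{-1}\|\to\infty$ as $h\to0$ for every $z\in\Sigma$. If $z\in\Sigma$ and $\re z<1/2$, then $\dist(z,\Spec h^{-1}P_h)\to0$.
\item Suppose that $V$ is Morse. Then $\Sigma$ is discrete in $\{\re z<1\}$. For $z\in\Sigma$, $r>0$ small and $h\le h_0(z,r)$, the spectrum of $P_h$ in $B(hz,hr)$ consists of exactly $\mathrm{mult}(z)$ eigenvalues, counted with algebraic multiplicity. Moreover $\Spec h^{-1}P_h\to\Lambda$ for the Hausdorff distance in $\C$.
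\end{enumerate}
\end{Th}

In particular we can compute the best constant in \cite{Ro}.

\begin{cor}\label{best}
Suppose that $V$ is Morse, and let $\alpha_*$ be the least eigenvalue of its Hessians at the $n_0$ local minima. Let $s_*$ be the largest $s\in]0,1[$ for which one of the numbers
\begin{equation}\label{three}
\frac s{s^2+\alpha_*},\qquad\frac{s^2+2\alpha_*}{s(s^2+4\alpha_*)},\qquad\int_0^\infty\e^{-st}\prod_{\alpha_j(c)<0}\frac1{\cosh t\sqrt{-\alpha_j(c)}}\dd t
\end{equation}
equals $1$. Here $c$ runs over the critical points which are not minima, and the $\alpha_j(c)$ are the eigenvalues of $\Hess V(c)$. Then $\delta_*=1-s_*$ belongs to $]0,1/2[$.

For $0<\delta<\delta_*$ and $h$ small, the spectrum of $P_h$ in $\{\re z\le\delta h\}$ consists of $n_0$ real, semisimple and exponentially small eigenvalues $\lambda_k$, and in this half-plane
$$\|(P_h-z)^{-1}\|\le C\Big(\frac1h+\max_{k\le n_0}\frac1{|z-\lambda_k|}\Big).$$
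The next eigenvalue is real and equivalent to $\delta_*h$. Thus the conclusions of Robbe's theorem hold if and only if $\delta<\delta_*$.
\end{cor}

Near $0$ we also control the relative error, without any Morse assumption. For $c\in\ccc$ let $\varpi(c)=\max(0,-\alpha_1(c))^{1/2}$. Choose a continuous function $\kappa>0$ on $\R^d$, constant outside a compact set, such that
$$\kappa(c)=\int_0^\infty\frac{\e^{-t}}{\cosh^2(\varpi(c)t)}\dd t\qquad\text{for }c\in\ccc .$$
Let $\nu_1\le\nu_2\le\cdots$ be the min-max values of the selfadjoint operator
$$L_h=(h\nabla+\nabla V/2)^*\,\kappa\,(h\nabla+\nabla V/2)\quad\text{on }L^2(\R^d).$$

\begin{Th}\label{small}
For $h$ small, the spectrum of $P_h$ in $\{\re z<h/4\}$ consists of finitely many real semisimple eigenvalues $\lambda_1\le\lambda_2\le\cdots$, repeated with multiplicity. Put $\lambda_k=h/4$ for the remaining indices. For every $\eps>0$ there are $\delta,h_0>0$ such that, for all $h\le h_0$ and all $k\ge1$,
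$$\min(\lambda_k,\nu_k)\le\delta h\quad\Longrightarrow\quad|\lambda_k-\nu_k|\le\eps\,\nu_k .$$
\end{Th}

This covers the exponentially small eigenvalues. It also covers the eigenvalues of intermediate size produced by degenerate critical points, whose number is unbounded as $h\to0$. If $\Hess V\ge0$ on $\ccc$, as for wells separated by quartic barriers, one can take $\kappa=1$, and $L_h$ is the Witten Laplacian. The factor $\kappa$ expresses the passage rate over a parabolic barrier, which has been studied in chemical physics \cite{Sh}. In the Morse case it enters \cite{No2} in the form of a double integral.

Theorem \ref{main} is the analogue of the harmonic approximation proved for the Kramers--Fokker--Planck operator in \cite{HSS,HHS1}; see \cite{Del} for a rough localization of the spectrum of that operator with some degenerate potentials. These papers deal with differential operators, whereas $\Pi_h$ is nonlocal and has no good semiclassical symbol. We use instead a multiplier estimate and velocity averaging \cite{GLPS,DL}. The scaling comes from \cite{Ro}, and the use of PT-symmetry from \cite{HHS2,Ro}. The reduction to an equation for the velocity average goes back to Lehner and Wing \cite{LW}, and our way of counting eigenvalues is in the spirit of \cite{VH}.

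Two things are not proved here. We give no rate of convergence. Also, when $V$ is not Morse and $1/2\le\re z<1$, we show that the resolvent blows up at $z\in\Sigma$, but we do not know whether eigenvalues must approach $z$.

Section 2 contains estimates which hold at every temperature, and Section 3 solves the quadratic models. Theorems \ref{main} and \ref{small} are proved in Sections 4 and 5. The last section proves Corollary \ref{best} and describes the semigroup.

\medskip
\textbf{Notation:} We write $m=\mu_1^{1/2}$ and $\langle v\rangle=(1+v^2)^{1/2}$. We fix $\chi\in C^\infty(\R,[0,1])$, equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$. Constants $C,c_0>0$ may change from line to line and never depend on $h$.

\section{PT-symmetry}

The dilation by $\sqrt h$ in $(x,v)$ makes $P_h$ unitarily equivalent to $hP$, where
$$P=X+1-\Pi,\qquad X=v\cdot\D_x-\nabla U\cdot\D_v,\qquad U(x)=h^{-1}V(\sqrt h\,x).$$
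Here $\Pi=JJ^*$, and $Jf=f(x)m(v)$ is an isometry. The same dilation turns $X_0$ into $X$, so $1+\Spec X=\Gamma$. We shall also replace $U$ by polynomials $q$ of degree at most two, and then write $X_q$, $P_q$ and so on. This section applies to both cases.

The Hamiltonian flow is complete and $C^1$. We define $X$ as the skewadjoint generator of the corresponding unitary group. The space $C^1_c(\R^{2d})$ is invariant under the group, hence is a core. Bounded $C^1$ functions $g$ with $Xg$ bounded preserve $D(X)=D(P)$.

Let $\Theta u(x,v)=u(x,-v)$. Then $P^*=\Theta P\Theta$, and $P$ commutes with complex conjugation. So $(P-z)^*$ is injective whenever $P-z$ is, and
$$\|(P-z)^{-1}\|^{-1}=\ell(z):=\inf_{\|u\|=1}\|(P-z)u\| .$$
For $\|u\|=1$ and $w=(P-z)u$, taking the real part of $(w,u)$ gives
\begin{equation}\label{energy}
\|\Pi u\|^2=1-\re z-\re(w,u).
\end{equation}

\begin{prop}\label{univ}
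\begin{enumerate}[a)]
\item We have $\ell(z)\ge\dist(\re z,[0,1])$, $1+\Spec X\subset\Spec P$, and
\begin{equation}\label{edge}
\dist(z,1+\Spec X)\le\ell(z)+(1-\re z+\ell(z))^{1/2}.
\end{equation}
\item The spectrum of $P$ in $\{\re z<1/2\}$ is real, and the eigenvalues there are semisimple. For $\re z\le1/2-\eps$,
$$\|(P-z)^{-1}\|\le C_\eps\big(1+\dist(z,\Spec P)^{-1}\big),$$
where $C_\eps$ depends only on $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Both inequalities follow from (\ref{energy}) and $(X+1-z)u=w+\Pi u$. Let $i\eta\in\Spec X$, and take $u\ne0$ with $\|(X-i\eta)u\|\le\eps\|u\|$. Cut $\R$ into intervals $I$ of length $\eps'$. The projections $1_I(U+v^2/2)$ commute with $X$, so some nonzero $u_I=1_I(U+v^2/2)u$ satisfies the same inequality. By the Cauchy--Schwarz inequality in $v$,
$$\|\Pi u_I\|^2\le\|u_I\|^2\sup_{b\in\R}\int_{b\le v^2/2\le b+\eps'}\mu_1\dd v .$$
The supremum tends to $0$ with $\eps'$. Hence $\ell(1+i\eta)=0$.

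b) The part of $u$ which is odd in $v$ has norm at most $\|(1-\Pi)u\|$. By (\ref{energy}),
\begin{equation}\label{krein}
(\Theta u,u)\ge1-2\re z-2\|w\| .
\end{equation}
Since $\Theta P$ is selfadjoint, $|\im z|\,|(\Theta u,u)|\le\|w\|$. Therefore
\begin{equation}\label{im}
\|(P-z)^{-1}\|\le\frac{2+|\im z|^{-1}}{1-2\re z}\qquad(\re z<1/2,\ z\notin\R).
\end{equation}
If $z<1/2$ is real, $(P-z)u=0$ and $u=(P-z)u'$, then $(\Theta u,u)=0$. This contradicts (\ref{krein}), so there are no Jordan blocks.

Now let $\re z\le1/2-\eps$ and $r=\min(\eps,\dist(z,\Spec P))>0$. If $|\im z|\ge r/2$, we use (\ref{im}). Otherwise the function $\big((\zeta-\re z)^2-r^2/4\big)(P-\zeta)^{-1}$ is holomorphic near the disc $|\zeta-\re z|\le r/2$. On the boundary the scalar factor has modulus $r|\im\zeta|$, so (\ref{im}) bounds the function by $r(1+r)/\eps$. At $\zeta=z$ this factor has modulus at least $r^2/4$. The maximum principle concludes the proof.
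\end{proof}

For $\re z<1$ we put
$$\rrr(z)=(X+1-z)^{-1},\qquad G(z)=J^*\rrr(z)J=\int_0^\infty\e^{(z-1)t}J^*\e^{-tX}J\dd t .$$
Since $P-z=(1-JJ^*\rrr)(X+1-z)$, we have $z\in\Spec P$ if and only if $1\in\Spec G(z)$. The map $J^*$ is a bijection from $\ker(P-z)$ onto $\ker(1-G(z))$, with inverse $\rrr J$. Off the spectrum,
\begin{equation}\label{BS}
(P-z)^{-1}=\rrr+\rrr J(1-G)^{-1}J^*\rrr,\qquad(1-G)^{-1}=1+J^*(P-z)^{-1}J .
\end{equation}

\section{Quadratic models}

\begin{lemme}\label{diag}
Let $q(x)=\xi\cdot x+\frac12x\cdot Hx$, and let $\xi'$ be the component of $\xi$ in $\ker H$. Expand in Hermite functions on $\Ran H$, with index $n$, and take the Fourier transform on $\ker H$, with variable $p$. Then $G_q(z)$ becomes the multiplication by $F_{H,n,\sigma}(z)$, where $\sigma=|p|^2/2+|\xi'|^2/8$.
\end{lemme}

\begin{proof}
After a rotation and a translation, $H$ is diagonal and $\xi=\xi'$. Then $K(t)=J^*\e^{-tX_q}J$ is a tensor product, and we may assume $d=1$. Conservation of energy gives
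$$K(t)(\e^{-q/2}\varphi)=\e^{-q/2}\,\mathbb E\,\varphi(x_{-t}),$$
where $x_t$ is the trajectory from $x$ with a standard Gaussian initial velocity $v$. If $H=\pm\beta^2\ne0$, put $y=\beta x$. The functions $e_n=\mathrm{He}_n(y)\e^{-y^2/4}$, where $\mathrm{He}_n$ are the Hermite polynomials, form an orthogonal basis of $L^2(\R)$.

If $H=\beta^2$, then $e_n$ corresponds to $\varphi=\mathrm{He}_n(y)$. Mehler's formula gives
$$\mathbb E\,\mathrm{He}_n(y\cos\beta t-v\sin\beta t)=(\cos\beta t)^n\,\mathrm{He}_n(y).$$
If $H=-\beta^2$, then $e_n$ corresponds to $\varphi=(-\D_y)^n\e^{-y^2/2}$. With $\mathsf c=\cosh\beta t$ and $\mathsf s=\sinh\beta t$, we have $\mathbb E\,\e^{-(\mathsf cy-\mathsf sv)^2/2}=\mathsf c^{-1}\e^{-y^2/2}$. Differentiating $n$ times in $y$ gives $K(t)e_n=\mathsf c^{-n-1}e_n$.

If $H=0$, then $x_{-t}=x-tv-t^2\xi/2$. Completing the square gives $K(t)f=\e^{-t^2\xi^2/8}\,\mathbb Ef(x+tv)$, which is the multiplier $\e^{-\sigma t^2}$.
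\end{proof}

In particular, each $z\in\Sigma$ belongs to $\Spec P_q$ with $q=\frac12x\cdot\Hess V(c)x$ for some $c\in\ccc$. We call \emph{model} any polynomial $q=\xi\cdot x+\frac12x\cdot\Hess V(c)x$ with $c\in\ccc$ and $\xi\in\R^d$.

\begin{lemme}\label{unif}
Let $\eps>0$. The set $\Sigma\cap\{\re z\le1-\eps\}$ is compact, and it is finite if $V$ is Morse. There is $C_\eps$ such that $\|(P_q-z)^{-1}\|\le C_\eps$ for all models $q$ and all $z$ with $\re z\le1-\eps$ and $\dist(z,\Sigma)\ge\eps$.
\end{lemme}

\begin{proof}
Consider a sequence of functions $K_{\Hess V(c_l),n^l,\sigma_l}$. Passing to a subsequence, we may assume that $c_l\to c$, that $\sigma_l$ converges in $[0,\infty]$, and that for each $j$ one of the following holds.
\begin{itemize}
\item $\alpha_j(c)\ne0$ and $n_j^l$ is constant. The $j$-th factor converges to the corresponding factor for $c$.
\item $\alpha_j(c)\ne0$ and $n_j^l\to\infty$. The $j$-th factor tends to $0$ almost everywhere.
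\item $\alpha_j(c)=0$ and $n_j^l|\alpha_j(c_l)|\to2\sigma'\in[0,\infty]$. The $j$-th factor tends to $\e^{-\sigma't^2}$ for $t>0$.
\end{itemize}
If $\Hess V(c)$ is invertible, the last case does not occur and $\sigma_l=0$ for large $l$. So the limit is $0$ or an admissible function $K_{\Hess V(c),n,\sigma}$. By dominated convergence, the corresponding functions $F_l$ converge uniformly on $\{\re z\le1-\eps\}$ to $F=0$ or to $F=F_{\Hess V(c),n,\sigma}$.

By the Riemann--Lebesgue lemma, $F$ tends to $0$ at infinity in this half-plane. Hence, if $F_l(z_l)\to1$ with $\re z_l\le1-\eps$, then $(z_l)$ has a limit point in $\Sigma$. This proves the compactness. It also bounds $|1-F_{\Hess V(c),n,\sigma}(z)|$ from below, uniformly, for the values of $z$ in the statement. The resolvent bound follows from Lemma \ref{diag} and (\ref{BS}).

In the Morse case $\ccc$ is finite, and $F_{\Hess V(c),n,0}\to0$ uniformly as $|n|\to\infty$. Each of the finitely many remaining functions $1-F$ has finitely many zeros in the half-plane.
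\end{proof}

\begin{lemme}\label{rank}
Let $H$ be invertible and $q=\frac12x\cdot Hx$. Let $\gamma$ be a circle in $\{\re z<1\}\setminus\Spec P_q$. The rank of $\ppp=\frac1{2i\pi}\int_\gamma(z-P_q)^{-1}\dd z$ is the total number of zeros inside $\gamma$ of the functions $1-F_n$, where $F_n=F_{H,n,0}$.
\end{lemme}

\begin{proof}
Insert in (\ref{BS}) the expansion $(1-G_q)^{-1}=\sum_n(1-F_n)^{-1}(\cdot,e_n)e_n$, with $e_n$ normalized. The term $\rrr$ is holomorphic inside $\gamma$, and so is the sum of the terms with $|n|$ large. Each remaining term is a rank one operator with trace
$$(1-F_n)^{-1}(J^*\rrr^2Je_n,e_n)=F_n'/(1-F_n).$$
So the projection $\ppp$ is of trace class, and its trace is given by the argument principle.
\end{proof}

\section{Harmonic approximation}

We return to $U=h^{-1}V(\sqrt h\,\cdot)$. Hypothesis \ref{hypo} gives
\begin{equation}\label{hess}
|\Hess U|\le C(1+h|\nabla U|^2).
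\end{equation}
The models arise as follows. Let $h_l\to0$, and let $y_l$ be points at which $\nabla U_l(y_l)$ stays bounded. Then $\nabla V(\sqrt{h_l}\,y_l)\to0$. Along a subsequence, $\sqrt{h_l}\,y_l\to c\in\ccc$, and there is a model $q$ with Hessian $\Hess V(c)$ such that
\begin{equation}\label{blow}
\nabla U_l(y_l+\cdot)\to\nabla q\quad\text{locally uniformly.}
\end{equation}
After translation by $y_l$, we get $X_lu\to X_qu$ for $u$ in the core $C_c^1$. So $\rrr_l(z)$ and $\rrr_l(z)^*$ converge strongly to $\rrr_q(z)$ and $\rrr_q(z)^*$.

The first lemma shows that velocity averages are small where the force is large.

\begin{lemme}\label{force}
For $R\ge1$, $h\le R^{-2}$, $\eta\in\R$ and $u\in D(X)$,
$$\|1_{\{|\nabla U|\ge R\}}J^*u\|\le CR^{-1/2}\big(\|u\|+\|(X-i\eta)u\|\big).$$
\end{lemme}

\begin{proof}
Put
$$Y=\frac{\nabla U}{R^2+|\nabla U|^2},\qquad\theta=Y\cdot\nabla U,\qquad g=\chi(|v|/R)\,\frac{v\cdot Y}{\langle v\rangle}.$$
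Then $|g|\le1/R$ and $|Y||\nabla U|\le1$. By (\ref{hess}), $|\D_xY|\le CR^{-2}$, so $|v\cdot\D_xg|\le C/R$. Moreover
$$\nabla U\cdot\D_v\frac{v\cdot Y}{\langle v\rangle}=\frac\theta{\langle v\rangle}-\frac{(v\cdot Y)(v\cdot\nabla U)}{\langle v\rangle^3}\ge\frac\theta{\langle v\rangle^3}.$$
The derivative of the cut-off contributes $O(1/R)$, and $\langle v\rangle^{-3}\le1/R$ where the cut-off differs from $1$. Hence $Xg$ is bounded and $-Xg\ge\theta\langle v\rangle^{-3}-C/R$. The identity $-((Xg)u,u)=2\re((X-i\eta)u,gu)$ now gives
$$\iint\theta\langle v\rangle^{-3}|u|^2\le\frac CR\|u\|\big(\|u\|+\|(X-i\eta)u\|\big).$$
To conclude, note that $\theta\ge1/2$ where $|\nabla U|\ge R$, and that $|J^*u|^2\le C\int\langle v\rangle^{-3}|u|^2\dd v$.
\end{proof}

Where the force is bounded we use a standard averaging lemma \cite{GLPS,DL}. We recall its proof, since we need the dependence on $\eta$.

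\begin{lemme}\label{aver}
Let $U_l$ be potentials such that $\nabla U_l$ is bounded on compact sets, uniformly in $l$. Suppose that $\eta_l\in\R$, and that $u_l$ and $(X_l-i\eta_l)u_l$ are bounded in $L^2$. Then $(J^*u_l)$ is relatively compact in $L^2_{\rm loc}$. It tends to $0$ in $L^2_{\rm loc}$ if $|\eta_l|\to\infty$.
\end{lemme}

\begin{proof}
By density we may replace $m$ by $\varphi\in C_c^\infty(\mathcal B)$, where $\mathcal B$ is a ball. Multiply $u_l$ by a cut-off in $x$ and take the Fourier transform in $x$. Dropping the index, we get
$$ib\,\hat u=\hat g_0+\mathrm{div}_v\,\hat g_1,\qquad b=v\cdot p-\eta,$$
with $g_0,g_1$ bounded in $L^2(\R^d\times\mathcal B)$. Let $A=1+|p|+|\eta|$ and $\lambda=A^{3/5}$. The set $\{v\in\mathcal B:|b|\le2\lambda\}$ has measure $O(\lambda/A)$. The function $\varphi\,(1-\chi(|b|/\lambda))/b$ and its gradient in $v$ are $O(1/\lambda+A/\lambda^2)$. We split $\varphi$ by means of $\chi(|b|/\lambda)$, and use the Cauchy--Schwarz inequality on the first part and the equation on the second. This gives, with norms in $L^2(\mathcal B)$,
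$$\Big|\int\hat u\,\varphi\dd v\Big|\le CA^{-1/5}\big(\|\hat u\|+\|\hat g_0\|+\|\hat g_1\|\big).$$
Both assertions follow, the first one by Rellich's theorem.
\end{proof}

Since $\ccc$ may be large, we need a way to localize near a single point. Fix a real $\psi\in C_c^\infty(B(0,1))$ with $\|\psi\|=1$. For $N\ge1$ put
$$\rho=(1+v^2+|\nabla U|^2)^{1/2},\qquad\chi_N=\chi\Big(\frac{\log\rho}N\Big),\qquad\psi_y(x)=R_N^{-d/2}\psi\Big(\frac{x-y}{R_N}\Big),$$
where $R_N=N\e^{2N}$. On the support of $\chi_N$ we have $\rho\le\e^{2N}$. If $h\le\e^{-4N}$, then $\Hess U$ is bounded there by (\ref{hess}), so $|X\log\rho|\le C$. Also $|\D_v\log\rho|\le1$. Hence, with $C$ independent of $N$,
\begin{gather}
|X\chi_N|\le\frac CN,\qquad|\chi_N(x,v)-\chi_N(x,0)|\le\frac{C|v|}N,\qquad\|[\Pi,\chi_N]\|\le\frac CN,\label{cut1}\\
\int\psi_y^2\dd y=1,\qquad\int|X\psi_y|^2\dd y\le\frac C{N^2}\quad\text{on the support of }\chi_N.\label{cut2}
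\end{gather}
The third bound in (\ref{cut1}) follows from the second, because $|v|\Pi$ is bounded and $\chi_N(x,0)$ commutes with $\Pi$.

\begin{proof}[Proof of Theorem \ref{main} i)]
Let $\eps\le1$ and suppose that the estimate fails. There are $h_l\to0$, points $z_l$ with $\dist(z_l,\Lambda)\ge\eps$, and unit vectors $u_l$ such that $(P_l-z_l)u_l\to0$. Put $\delta=\eps^2/2$. By Proposition \ref{univ} a), $-1\le\re z_l\le1-\delta$ for large $l$. So $(X_l-i\im z_l)u_l$ is bounded, and $\|\Pi u_l\|^2\ge\delta-o(1)$ by (\ref{energy}).

Fix $N$ large. Below, $l$ is large in terms of $N$, and $C$ depends on neither of them. We have $\chi_N(x,0)=1$ where $|\nabla U_l|\le\e^N-1$. Thus (\ref{cut1}) and Lemma \ref{force} give
$$\|\Pi\chi_Nu_l-\Pi u_l\|\le C/N,\qquad\|(P_l-z_l)\chi_Nu_l\|\le C/N .$$
In particular $\|\chi_Nu_l\|\ge\sqrt\delta/2$. Since $\psi_y$ commutes with $\Pi$, (\ref{cut2}) yields
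$$\int\|(P_l-z_l)\psi_y\chi_Nu_l\|^2\dd y\le\frac C{N^2}\int\|\psi_y\chi_Nu_l\|^2\dd y .$$
Normalizing $\psi_y\chi_Nu_l$ for a suitable $y$, we obtain unit vectors $w_l$ such that $\|(P_l-z_l)w_l\|\le C/N$. By (\ref{energy}), $\|J^*w_l\|^2\ge\delta/2$.

The $x$-support of $w_l$ has diameter at most $2R_N$, and it contains a point $y_l$ with $|\nabla U_l(y_l)|\le\e^{2N}$. Translate by $y_l$, and extract a subsequence for which (\ref{blow}) holds and $w_l\rightharpoonup w$. By Lemma \ref{aver}, $\im z_l$ is bounded, so we may assume $z_l\to z$. By the same lemma $J^*w_l\to J^*w$ strongly, so $\|w\|^2\ge\delta/2$. Testing against $C_c^1$ functions, we find that $w\in D(P_q)$ and $\|(P_q-z)w\|\le C/N$. But $\re z\le1-\delta$ and $\dist(z,\Sigma)\ge\delta$. For $N$ large this contradicts Lemma \ref{unif}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
For $c\in\ccc$, let $\tau_c$ be the translation of functions by $c/\sqrt h$ in $x$. Let $P_c=P_q$ with $q=\frac12x\cdot\Hess V(c)x$. Then
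\begin{equation}\label{core}
\tau_c^{-1}P\tau_cu\to P_cu\qquad\text{as }h\to0,\text{ for }u\in C_c^1 .
\end{equation}
A point $z\in\Sigma$ lies in the spectrum of some $P_c$, which therefore has approximate eigenvectors in $C_c^1$. By (\ref{core}), $\ell(z)\to0$ as $h\to0$. The other assertions follow from Proposition \ref{univ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Lemma \ref{unif} shows that $\Sigma$ is discrete. Let $z_0\in\Sigma$, and let $\gamma$ be a circle around $z_0$ in $\{\re z<1\}$ whose closed disc contains no other point of $\Sigma$. Let $\ppp_h$ and $\ppp_c$ be the Riesz projections of $P$ and $P_c$ on $\gamma$. By i), the resolvent of $P$ is uniformly bounded on $\gamma$. With (\ref{core}), this gives
\begin{equation}\label{strong}
\tau_c^{-1}\ppp_h\tau_c\to\ppp_c\quad\text{strongly.}
\end{equation}
By Lemma \ref{rank}, $\sum_c\operatorname{rank}\ppp_c=\mathrm{mult}(z_0)$. The spaces $\tau_c\Ran\ppp_c$ are asymptotically orthogonal, because $\tau_c^{-1}\tau_{c'}\rightharpoonup0$ for $c\ne c'$. So (\ref{strong}) implies $\operatorname{rank}\ppp_h\ge\mathrm{mult}(z_0)$ for small $h$. The reverse inequality will follow from
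\begin{equation}\label{norm}
\Big\|\ppp_h-\sum_c\tau_c\ppp_c\tau_c^{-1}\Big\|\to0,
\end{equation}
since the sum is then injective on $\Ran\ppp_h$.

To prove (\ref{norm}), take unit vectors $u_h$ along a sequence $h\to0$. We may assume $\tau_c^{-1}u_h\rightharpoonup u_c$ for each $c$. Then $r_h=u_h-\sum_c\tau_cu_c$ satisfies $\tau_c^{-1}r_h\rightharpoonup0$ for each $c$. As $\ppp_c$ has finite rank, $\ppp_c\tau_c^{-1}u_h\to\ppp_cu_c$. In view of (\ref{strong}), it is enough to show that $\ppp_hr_h\to0$. Since $\rrr$ is holomorphic inside $\gamma$, (\ref{BS}) gives
$$\|\ppp_hr_h\|\le C\int_\gamma\|J^*\rrr(z)r_h\|\,|\mathrm dz| .$$
Fix $z\in\gamma$. By Lemma \ref{force}, the part of $J^*\rrr(z)r_h$ in $\{|\nabla U|\ge R\}$ is $O(R^{-1/2})$. As $V$ is Morse, the complement of this set lies in the union of the balls $B(c/\sqrt h,CR)$ for small $h$. The operators $\tau_c^{-1}\rrr(z)^*\tau_c$ converge strongly, so $\tau_c^{-1}\rrr(z)r_h\rightharpoonup0$. By Lemma \ref{aver}, $J^*\rrr(z)r_h$ tends to $0$ on these balls. The integrand therefore tends to $0$, and (\ref{norm}) follows by dominated convergence.

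It remains to prove the Hausdorff convergence. By i), $\Spec P$ lies within $\eps$ of $\Lambda$ for small $h$. Conversely, $\Gamma\subset\Spec P$. By ii) and (\ref{edge}), the points of $\Sigma$ with $\re z>1-\eps^2$ lie within $\eps$ of $\Gamma$. The other points of $\Sigma$ are finite in number, and each is a limit of eigenvalues.
\end{proof}

\section{Small eigenvalues}

We first reduce the problem to a selfadjoint one. For $s>0$ put
$$B(s)=J^*\frac{-X^2}{s^2-X^2}J\ge0,\qquad B=B(1),$$
and denote by $b_k(s)$ and $b_k$ their min-max values. Since $\Theta X\Theta=-X$ and $\Theta J=J$, we have $J^*X(s^2-X^2)^{-1}J=0$. Hence, for real $z<1$,
\begin{equation}\label{GB}
(1-z)(1-G(z))=B(1-z)-z .
\end{equation}

\begin{lemme}\label{minmax}
For $h$ small, the first assertion of Theorem \ref{small} holds. The numbers $z_k=\lambda_k/h$ satisfy $z_k(1-z_k)^2\le b_k$, and $b_k\le z_k$ if $z_k<1/4$.
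\end{lemme}

\begin{proof}
Let $0\le z\le1/4$. For $R=c_0h^{-1/2}$ with $c_0$ small, the set $\{|\nabla U|<R\}$ is bounded. By Lemma \ref{force}, and by Lemma \ref{aver} at fixed $h$, $G(z)$ is the sum of a compact operator and an operator of norm $O(h^{1/4})$. So $B(1-z)$ has discrete spectrum below $1/2$. By (\ref{GB}), $z\in\Spec P$ if and only if $b_k(1-z)=z$ for some $k$, and the number of such $k$ is $\dim\ker(P-z)$.

By functional calculus, $B(s)$ is nonincreasing and $s^2B(s)$ is nondecreasing in $s$. So the continuous function $(1-z)^2\big(b_k(1-z)-z\big)$ is strictly decreasing on $[0,1/4]$. It is nonnegative at $0$ and nondecreasing in $k$. If it has a zero in $[0,1/4[$, then $b_k\le b_k(1-z)<1/4$ at this zero, which is possible for finitely many $k$ only. Together with Proposition \ref{univ} b), this proves the first assertion. It also shows that $z_k$ is the zero in $[0,1/4[$ when there is one, and $1/4$ otherwise. In all cases $b_k(1-z_k)\ge z_k$, with equality if $z_k<1/4$. The monotonicity of $B(s)$ and $s^2B(s)$ gives the two inequalities.
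\end{proof}

We now compare $B$ with differential operators. Let $a=\nabla+\nabla U/2$ and $W=a^*a$. For vector fields $\omega$ put
$$J_1\omega=(v\cdot\omega(x))\,m(v),\qquad\eee(\omega)=\|a^*\omega\|^2+\sum_{j<k}\|a_j\omega_k-a_k\omega_j\|^2 .$$
The map $J_1$ is an isometry. Direct computation, with $[a_j,a_k^*]=\D_j\D_kU$, gives
\begin{gather}
XJf=J_1af,\qquad XJ_1\omega=\Big(\sum_{j,k}v_jv_k\,a_j\omega_k-\nabla U\cdot\omega\Big)m,\label{XJ}\\
\|af\|^2=\|\nabla f\|^2+\tfrac14\big\||\nabla U|f\big\|^2-\tfrac12(\Delta U\,f,f),\notag\\
\eee(\omega)=\sum_{j,k}\|a_j\omega_k\|^2+(\Hess U\,\omega,\omega).\label{boch}
\end{gather}
Let $\hh$ be the space of functions or vector fields with norm $\|f\|_\hh=\|f\|_{H^1}+\||\nabla U|f\|$. For small $h$, (\ref{hess}) and these identities show that $D(a)=\hh$ and
\begin{equation}\label{ell}
\|XJ_1\omega\|^2\le C\|\omega\|_\hh^2\le C'\big(\eee(\omega)+\|\omega\|^2\big).
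\end{equation}
The Schr\"odinger operator $W$ has a continuous potential which is bounded from below, so $C_c^\infty$ is a core for it \cite[Theorem X.28]{RS}. By density, every $g\in D(W)$ satisfies $ag\in\hh$ and $\eee(ag)=\|Wg\|^2$.

The next lemma is a form of the hypocoercive estimate of \cite{He,DMS}.

\begin{lemme}\label{coer}
For $h$ small, $W(1+W)^{-1}\le CB$.
\end{lemme}

\begin{proof}
Let $f\in\hh$, $g=(1+W)^{-1}f$ and $w=J_1ag$. The number $Q=(W(1+W)^{-1}f,f)$ equals both $(XJf,w)$ and $\|ag\|^2+\|Wg\|^2$. By (\ref{ell}), $\|(1-X)w\|^2\le CQ$. Therefore
$$Q=\big((1+X)^{-1}XJf,(1-X)w\big)\le C(Bf,f)^{1/2}Q^{1/2}.\qedhere$$
\end{proof}

For the sharp constant we study vector fields with small $\eee$. Let $\Pi'=JJ^*+J_1J_1^*$, which is an orthogonal projection.

\begin{lemme}\label{model}
Let $q$ be a model with Hessian $\Hess V(c)$, and let $\varpi=\varpi(c)$. For compactly supported $\omega\in H^1$ and $t\ge0$,
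$$\big\|\Pi'\e^{-tX_q}J_1\omega-\cosh^{-2}(\varpi t)J_1\omega\big\|\le Ct\,\eee_q(\omega)^{1/2},$$
where $C$ depends only on $d$.
\end{lemme}

\begin{proof}
We may take $\omega$ smooth, and use the coordinates of Lemma \ref{diag}. Then $X_q=\sum_jX_j$, where $X_j$ acts in $(x_j,v_j)$. We have
\begin{equation}\label{ccr}
\|a_j^*\varphi\|^2=\|a_j\varphi\|^2+\alpha_j\|\varphi\|^2 .
\end{equation}
So (\ref{boch}) becomes $\eee_q(\omega)=\sum_k\big(\|a_k^*\omega_k\|^2+\sum_{j\ne k}\|a_j\omega_k\|^2\big)$. It is thus enough to treat one component $\varphi=\omega_k$, for which $J_1\omega=v_k\varphi m$. We write $E=\eee_q(\omega)^{1/2}$, $\beta=\max(0,-\alpha_k)^{1/2}$, and use $\tanh^2r\le r$ for $r\ge0$.

For $j\ne k$ we have $\|X_j(v_k\varphi m)\|=\|a_j\varphi\|\le E$. So we may replace $X_q$ by $X_k$, with an error $CtE$. If $\beta<\varpi$, then $\alpha_j=-\varpi^2$ for some $j\ne k$, and (\ref{ccr}) gives $\varpi\|\varphi\|\le E$. So we may also replace $\varpi$ by $\beta$.

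Write $\varphi=\varphi_0+\varphi_1$, with $\varphi_0\in\ker a_k^*$ and $\varphi_1\perp\ker a_k^*$. This kernel is trivial unless $\alpha_k<0$. The spectral gap of the harmonic oscillator and (\ref{ccr}) give $|\alpha_k|\|\varphi_1\|^2\le E^2$ and $\|a_k\varphi_1\|^2\le2E^2$. Since
$$X_k(v_k\varphi_1m)=\big((v_k^2-1)a_k\varphi_1-a_k^*\varphi_1\big)m,$$
both $\Pi'\e^{-tX_k}(v_k\varphi_1m)$ and $\cosh^{-2}(\beta t)v_k\varphi_1m$ lie within $CtE$ of $v_k\varphi_1m$.

For $\varphi_0$ there is no error. The other variables are parameters, so we work in dimension one. With $y=\beta x_k$, we consider $w=v\,\e^{-(y^2+v^2)/4}$. The backward flow is $y'=\mathsf cy-\mathsf sv$, $v'=\mathsf cv-\mathsf sy$, with $\mathsf c=\cosh\beta t$ and $\mathsf s=\sinh\beta t$. It satisfies $y'^2+v^2=y^2+v'^2$. Hence
$$(\e^{-tX_k}w)\,\e^{-v^2/4}=\e^{-y^2/4}\,v'\e^{-v'^2/2}.$$
Integrate against $1$ and against $v=(v'+\mathsf sy)/\mathsf c$, with $\mathrm dv=\mathrm dv'/\mathsf c$. The results are $0$ and $\mathsf c^{-2}\sqrt{2\pi}\,\e^{-y^2/4}$. This means that $\Pi'\e^{-tX_k}w=\mathsf c^{-2}w$.
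\end{proof}

Let $\kappa_h(x)=\kappa(\sqrt h\,x)$, and define the uniformly bounded operator
$$T\omega=\Pi'(1+X)^{-1}J_1\omega-J_1\kappa_h\omega .$$
Let $T_q$ be defined in the same way with $X_q$ and the constant $\kappa(c)$. Integrating Lemma \ref{model} against $\e^{-t}\dd t$ gives
\begin{equation}\label{Tq}
\|T_q\omega\|\le C\,\eee_q(\omega)^{1/2}.
\end{equation}

\begin{lemme}\label{key}
For every $\eps\in]0,1]$ there are $N,h_0$ such that $\|T\omega\|\le\eps\|\omega\|$ whenever $h\le h_0$, $\omega\in\hh$ and $\eee(\omega)\le N^{-2}\|\omega\|^2$.
\end{lemme}

\begin{proof}
Fix $N\ge1/\eps$ large; constants will not depend on $N$ or $\eps$. Suppose that, along a sequence $h\to0$, there are $\omega$ with $\|\omega\|=1$, $\eee(\omega)\le N^{-2}$ and $\|T\omega\|>\eps$. Put $u=(1+X)^{-1}J_1\omega$.

By (\ref{ell}), $\|(1-\chi_N)J_1\omega\|\le\e^{-N}\|\rho J_1\omega\|\le C/N$. With (\ref{cut1}), we get $(1+X)\chi_Nu=J_1\omega+r$, where $\|r\|\le C/N$. Hence $\|\chi_Nu-u\|\le C/N$ and
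$$(1+X)\psi_y\chi_Nu=J_1\psi_y\omega+\psi_yr+(X\psi_y)\chi_Nu .$$
By (\ref{cut2}), it follows that $\int\|\psi_yT\omega-T\psi_y\omega\|^2\dd y\le CN^{-2}$. For $N$ large we therefore have
$$\int\|T\psi_y\omega\|^2\dd y\ge\frac{\eps^2}2,\qquad\int\big(\|\psi_y\omega\|^2+N^2\eee(\psi_y\omega)\big)\dd y\le C .$$
So for some $y$ the first integrand is strictly larger than $c_0\eps^2$ times the second. We normalize $\psi_y\omega$ and use that $T$ is bounded. This gives $\omega'$, supported in a ball of radius $R_N$, with
$$\|\omega'\|=1,\qquad\|T\omega'\|\ge c_0\eps,\qquad\eee(\omega')\le C(\eps N)^{-2}.$$

By (\ref{ell}), $\omega'$ is bounded in $\hh$. In particular its support contains a point where $|\nabla U|\le C$. Translate this point to the origin and use (\ref{blow}). Along a subsequence, $\omega'$ converges to some $\omega_\infty$, strongly in $L^2$ and weakly in $H^1$. By lower semicontinuity, $\eee_q(\omega_\infty)\le C(\eps N)^{-2}$. The resolvents of $X$ converge strongly, and the translates of $\kappa_h$ converge to $\kappa(c)$ locally uniformly. Hence $T\omega'\to T_q\omega_\infty$. Now (\ref{Tq}) gives $c_0\eps\le C/(\eps N)$, which is false for $N$ large.
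\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $\eps$ be small. Choose a smooth $\tilde\kappa$, constant outside a compact set, with $|\tilde\kappa-\kappa|\le\eps\kappa$. Let $L=a^*\tilde\kappa_ha$, with min-max values $\tilde\nu_k$. By scaling, $|\tilde\nu_k-\nu_k/h|\le\eps\nu_k/h$. Below, $C$ and $c_0$ do not depend on $\eps$.

We have $(1+X)^{-1}=(1-X)(1-X^2)^{-1}$. Parity in $v$ and (\ref{XJ}) then give, for $f,f'\in\hh$,
\begin{equation}\label{BT}
Bf=J^*Taf,\qquad(Bf,f')=(\kappa_haf,af')+(Taf,J_1af').
\end{equation}
Let $\delta'\in]0,1[$ and $f_0\in\Ran1_{[0,\delta']}(L)$. Then $\|Lf_0\|^2\le C\delta'\|af_0\|^2$ and $Lf_0=\tilde\kappa_hWf_0-\nabla\tilde\kappa_h\cdot af_0$. Hence
$$\eee(af_0)^{1/2}=\|Wf_0\|\le\big(C\sqrt{\delta'}+C_\eps\sqrt h\big)\|af_0\| .$$
For $\delta'$ and $h$ small, Lemma \ref{key} applies to $af_0$. By (\ref{BT}),
\begin{equation}\label{near}
\|Bf_0\|\le\eps\|af_0\|,\qquad|(Bf_0,f')-(Lf_0,f')|\le C\eps\|af_0\|\|af'\| .
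\end{equation}
Taking $f'=f_0$ and using the min-max principle, we get
\begin{equation}\label{up}
b_k\le(1+C\eps)\tilde\nu_k\qquad\text{if }\tilde\nu_k<\delta'.
\end{equation}

For the lower bound, write any $f\in L^2$ as $f_0+f_1$, with $f_0$ as above and $f_1=1_{]\delta',\infty[}(L)f$. Split $f_1=f'+f''$, where $f'=1_{]\delta',1]}(L)f$. Since $L\le CW$ and $t\mapsto t/(1+t)$ is operator monotone, Lemma \ref{coer} gives $L(1+L)^{-1}\le CB$. Therefore
$$\|af'\|^2+\|f''\|^2\le C(Bf_1,f_1),\qquad\delta'\|f_1\|^2\le C(Bf_1,f_1).$$
As $(Lf_0,f')=0$, (\ref{near}) implies
$$|(Bf_0,f_1)|\le C\eps\|af_0\|\big(\|af'\|+\|f''\|\big)\le C\eps\big((Lf_0,f_0)+(Bf_1,f_1)\big).$$
It follows that $(Bf,f)\ge(1-C\eps)(Lf_0,f_0)+c_0\delta'\|f_1\|^2$. Hence
\begin{equation}\label{low}
b_k\ge\min\big((1-C\eps)\tilde\nu_k,\ c_0\delta'\big)\qquad\text{for all }k.
\end{equation}

Finally let $\delta$ be small compared with $\eps$ and $\delta'$, and suppose $\min(\lambda_k,\nu_k)\le\delta h$. If $\lambda_k\le\delta h$, then $b_k\le\delta$ by Lemma \ref{minmax}, and we use (\ref{low}). In both cases we find $\tilde\nu_k\le2\delta$. Then (\ref{up}) and (\ref{low}) give $b_k=(1+O(\eps))\tilde\nu_k$. Lemma \ref{minmax} gives first $z_k=O(\delta)$, and then $z_k=(1+O(\delta))b_k$. Thus $|\lambda_k-\nu_k|\le C\eps\nu_k$, and $\eps$ is arbitrary.
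\end{proof}

\section{Return to equilibrium}

In this section $V$ is Morse. We first identify the spectral gap.

\begin{proof}[Proof of Corollary \ref{best}]
The points of $\Sigma$ belong to the spectra of models. By Proposition \ref{univ}, those with $\re z<1/2$ are real and nonnegative. If $c$ is a minimum and $n=0$, then $1-F=-z/(1-z)$, whose only zero is $0$ and is simple.

Let $\Phi(s)$ be the maximum of the numbers (\ref{three}). Each of them is $F_{\Hess V(c),n,0}(1-s)$ for some other pair $(c,n)$. We claim that $F_{\Hess V(c),n,0}(1-s)\le\Phi(s)$ for all the other pairs and all $s>0$.
\begin{itemize}
\item At a minimum with $|n|=1$, we have $F=s/(s^2+\alpha_j)$ for some $j$.
\item At a minimum with $|n|\ge2$, we have $|K|\le\frac12(\cos^2t\sqrt{\alpha_i}+\cos^2t\sqrt{\alpha_j})$ for some $i,j$. The Laplace transform of $\cos^2t\sqrt\alpha$ is $(s^2+2\alpha)/(s(s^2+4\alpha))$, which decreases with $\alpha$.
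\item At the other critical points, $|K_{H,n,0}|\le K_{H,0,0}$.
\end{itemize}
This proves the claim. The function $\Phi$ is continuous, with $\Phi(1)<1<\Phi(1/2)$. Hence $s_*\in]1/2,1[$, $\Sigma\cap\{\re z\le\delta_*\}=\{0,\delta_*\}$ and $\mathrm{mult}(0)=n_0$.

Theorem \ref{main} and Proposition \ref{univ} b) now give the number of eigenvalues, their reality, the resolvent estimate and the equivalent of the next eigenvalue. Cut-offs of $\e^{-V/2h}$ near the minima, with disjoint supports, show that $\nu_{n_0}=O(\e^{-c_0/h})$. By Theorem \ref{small}, the same holds for $\lambda_{n_0}$. The eigenvalue $0$ is simple: if $Pu=0$, then (\ref{energy}) gives $u=Jf$ with $af=0$. Finally, for $\delta\ge\delta_*$ the resolvent is not $O(1/h)$ at $z=\delta_*h$, by Theorem \ref{main} ii).
\end{proof}

The semigroup can now be expanded up to any rate below the collision rate.

\begin{prop}
Let $\beta\in]0,1[$ be different from the real parts of the points of $\Sigma$. For $h$ small, the spectral projection $\ppp$ of $P_h$ associated with $\{\re z<\beta h\}$ has rank $\sum_{z\in\Sigma,\,\re z<\beta}\mathrm{mult}(z)$, and
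$$\|\ppp\|\le C,\qquad\|\e^{-tP_h}-\e^{-tP_h}\ppp\|\le C\e^{-\beta ht}\quad\text{for all }t\ge0 .$$
\end{prop}

\begin{proof}
We work with $P$. Surround the finitely many points of $\Sigma\cap\{\re z<\beta\}$ by small disjoint discs. By Theorem \ref{main}, the resolvent is uniformly bounded on the rest of $\{\re z\le\beta\}$, and $\ppp$ has the stated rank and norm. The resolvent of the restriction $A$ of $P$ to $\Ran(1-\ppp)$ is holomorphic in the discs. By the maximum principle, it is uniformly bounded on the whole half-plane.

We conclude with the quantitative Gearhart--Pr\"uss theorem \cite{HS}. It states that, if $\e^{-tA}$ is a contraction semigroup on a Hilbert space and $\|(A-z)^{-1}\|\le M$ for $\re z\le\beta$, then $\|\e^{-tA}\|\le C(M,\beta)\e^{-\beta t}$.
\end{proof}

For $\beta<\delta_*$, the projection $\ppp$ corresponds to the $n_0$ small eigenvalues. So the decay towards the metastable states obtained in \cite{Ro} holds at every rate below $\delta_*h$. By Corollary \ref{best}, it fails at every rate $\beta h$ with $\beta>\delta_*$.

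\begin{thebibliography}{99}
\bibitem{Del} L. Delande, \emph{Hypocoercivity and metastability of degenerate KFP equations at low temperature}, arXiv:2601.04784.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Global weak solutions of Vlasov--Maxwell systems}, Comm. Pure Appl. Math. 42 (1989), 729--757.
\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{From resolvent bounds to semigroup bounds}, arXiv:1001.4171.
\bibitem{He} F. H\'erau, \emph{Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation}, Asymptot. Anal. 46 (2006), 349--359.
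\bibitem{HHS1} F. H\'erau, M. Hitrik and J. Sj\"ostrand, \emph{Tunnel effect for Kramers--Fokker--Planck type operators}, Ann. Henri Poincar\'e 9 (2008), 209--274.
\bibitem{HHS2} F. H\'erau, M. Hitrik and J. Sj\"ostrand, \emph{Tunnel effect and symmetries for Kramers--Fokker--Planck type operators}, J. Inst. Math. Jussieu 10 (2011), 567--634.
\bibitem{HSS} F. H\'erau, J. Sj\"ostrand and C. Stolk, \emph{Semiclassical analysis for the Kramers--Fokker--Planck equation}, Comm. Partial Differential Equations 30 (2005), 689--760.
\bibitem{LW} J. Lehner and G. M. Wing, \emph{On the spectrum of an unsymmetric operator arising in the transport theory of neutrons}, Comm. Pure Appl. Math. 8 (1955), 217--234.
\bibitem{No1} T. Normand, \emph{Metastability results for a class of linear Boltzmann equations}, arXiv:2206.04492.
\bibitem{No2} T. Normand, \emph{Spectral asymptotics and metastability for the linear relaxation Boltzmann equation}, arXiv:2310.04085.
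\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\bibitem{Ro} V. Robbe, \emph{Small eigenvalues of the low temperature linear relaxation Boltzmann equation with a confining potential}, Ann. Henri Poincar\'e 17 (2016), 937--952; arXiv:1410.8738.
\bibitem{Sh} A. I. Shushin, \emph{The strong-collision model for activated rate processes}, Europhys. Lett. 48 (1999), 580--586.
\bibitem{VH} E. Vock and W. Hunziker, \emph{Stability of Schr\"odinger eigenvalue problems}, Comm. Math. Phys. 83 (1982), 281--302.
\end{thebibliography}

\end{document}
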